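\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\fix{\operatorname{fix}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\Cat{\operatorname{Cat}}
\newcommand\ex{\mathrm{e}}
\newcommand\im{\mathrm{i}}
\newcommand\eps{\varepsilon}
\newcommand\fl[1]{\lfloor #1\rfloor}
\newcommand\ce[1]{\lceil #1\rceil}

\title{Symmetric $k$-triangulations, non-crossing paths and cyclic sieving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $k$-triangulations of a convex polygon are equinumerous with
$k$-tuples of non-crossing Dyck paths. We extend this result to every
symmetry of the polygon. For all $k$, the number of $k$-triangulations
fixed by a given rotation or reflection is either zero or an explicit
product of numbers of families of non-crossing lattice paths. This
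proves the cyclic sieving conjecture for $k$-triangulations stated by
Serrano and Stump. We also prove its analogue for multi-cluster
complexes of types $B$, $I_2$ and $H_3$. The formulas come from the
leading pole of a graded trace on a Pfaffian ring.
\end{abstract}

\maketitle

\section{Introduction}

Triangulations of a regular $n$-gon are counted by a Catalan number,
and so are Dyck paths. The triangulations with a prescribed symmetry
are also counted by simple formulas \cite{MM}. For rotations, these
formulas are the values of a $q$-Catalan number at roots of unity
\cite{RSW}.

Call $k+1$ diagonals a \emph{$(k+1)$-crossing} if any two of them meet
in their interiors. A \emph{$k$-triangulation} is a set of sides and
diagonals that is maximal among those with no $(k+1)$-crossing. For
$n\ge2k+1$, every $k$-triangulation has $k(2n-2k-1)$ elements
\cite{DKM,Nak}. Let $D(n,k)$ be the number of $k$-tuples of Dyck paths
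of semilength $n-2k$ in which each path stays weakly above the next.
It is shown in \cite{DCV} that
\[
D(n,k)=\prod_{1\le i\le j<n-2k}\frac{i+j+2k}{i+j}.
\]
The following theorem is due to Jonsson \cite{Jon}.

\begin{theorem}\label{th:Jon}
For $n\ge2k+1$, the $n$-gon has exactly $D(n,k)$ $k$-triangulations.
\end{theorem}

Elizalde \cite{Eli} proved the case $k=2$ with a bijection, and
Nicol\'as \cite{Nic} found a second one. Serrano and Stump \cite{SS}
then gave a bijection for all $k$. They described the effect of
rotating the polygon as a promotion operator on flagged tableaux, and
left open the problem of determining its orbit structure. The
conjectured answer \cite[Conjecture 1.7]{SS} is that the number of
$k$-triangulations fixed by a rotation is a value of
\begin{equation}\label{eq:F}
F_{n,k}(q)=\prod_{1\le i\le j<n-2k}\frac{1-q^{i+j+2k}}{1-q^{i+j}}
\end{equation}
at a root of unity. The conjecture goes back to Reiner. It was placed
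in the setting of Coxeter groups by Ceballos, Labb\'e and Stump
\cite[Section 9]{CLS}, and it is listed as open in the recent paper
\cite{HKP}. The fixed points have been counted for $k=1$ \cite{RSW}
and for the half-turn, where the formula was conjectured by Soll and
Welker \cite{SW} and proved by Rubey and Stump \cite{RS}. For
reflections, a related product formula appears in the work of Hamaker,
Marberg and Pawlowski on involution pipe dreams \cite{HMP}.

In this paper we count the $k$-triangulations fixed by an arbitrary
symmetry of the polygon, for all $n$ and $k$, in terms of non-crossing
paths. The equality proved in \cite{Eli,Jon,SS} is the case of the
identity, and the conjecture follows from the case of rotations. Our
proof uses Theorem~\ref{th:Jon} and is not bijective. We have not found
explicit bijections for the new formulas.

We use a basis of the ring of symplectic invariants that is permuted
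by rotation. This idea was used by Rhoades \cite{Rho} for $k=1$, and by
Rubey and Westbury \cite{RW} for matchings and regular multigraphs with
no $(k+1)$-crossing. A trace computed in this basis counts symmetric
multigraphs rather than $k$-triangulations. The new step is to isolate
the $k$-triangulations in the leading pole of the graded trace.

The results are stated in Section~\ref{sec:formulas}. In
Section~\ref{sec:edges} we find which edges of a symmetric
$k$-triangulation are fixed, and in Section~\ref{sec:trace} we compute
the graded trace in two ways. Section~\ref{sec:why} compares the two
expressions. Section~\ref{sec:Cox} treats other Coxeter types.

\subsection{Notation}

The polygon is regular, with vertices $1,\dots,n$ in cyclic order. An
\emph{edge} is a side or a diagonal. It is \emph{trivial} if its
endpoints are at cyclic distance at most $k$. Trivial edges lie in no
$(k+1)$-crossing. A \emph{face} is a set of edges with no
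$(k+1)$-crossing. We write
\[
h=n-2k,\qquad K=k(2n-2k-1).
\]
Thus a face has at most $K$ edges, with equality exactly for the
$k$-triangulations. For a symmetry $g$ of the polygon, $\fix(g)$ is the
number of $k$-triangulations $T$ with $gT=T$.

We set $D(n,0)=1$. Let $B(\ell,m)$ be the number of $m$-tuples of
lattice paths from $(0,0)$ to $(\ell,\ell)$, with north and east steps,
in which each path stays weakly above the next. These tuples encode
plane partitions in an $\ell\times\ell\times m$ box, so MacMahon's
formula gives
\[
B(\ell,m)=\prod_{a,b=1}^{\ell}\frac{a+b-1+m}{a+b-1}.
\]

\section{The formulas}\label{sec:formulas}

Here is our main result. For $n\le 2k+1$ there is only one
$k$-triangulation, so we leave out this case.

\begin{theorem}\label{th:main}
Let $k\ge1$ and $n\ge2k+2$.

{\rm(a)} Let $g$ be a rotation of order $d$. If $d$ divides neither
$2k$ nor $2k+1$, then $\fix(g)=0$. Otherwise, with $N=n/d$ and
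$m=\ce{2k/d}$,
\[
\fix(g)=\begin{cases}
B(N-m,m)^{d/2}&\text{if $d$ is even},\\[2pt]
B(N-m,m)^{(d-1)/2}\,D(N,\fl{m/2})&\text{if $d$ is odd}.
\end{cases}
\]

{\rm(b)} Let $g$ be a reflection. There are four cases.
\begin{enumerate}
\item[(I)] If $n$ is odd, then
$\fix(g)=D\big(\frac{n+1}2,\ce{\frac k2}\big)\,
D\big(\frac{n-1}2,\fl{\frac k2}\big)$.
\item[(II)] If $n$ and $k$ are even, then
$\fix(g)=D\big(\frac n2,\frac k2\big)^2$.
\item[(III)] If $n$ is even, $k$ is odd, and the axis contains two
vertices, then
$\fix(g)=2\,D\big(\frac n2+1,\frac{k+1}2\big)\,
D\big(\frac n2-1,\frac{k-1}2\big)$.
\item[(IV)] If $n$ is even, $k$ is odd, and the axis contains no
vertex, then $\fix(g)=0$.
\end{enumerate}
\end{theorem}

By Burnside's lemma, the theorem also counts $k$-triangulations up to
rotation and up to isometry. For example, the octagon has $84$
$2$-triangulations. Its rotations of orders $2$, $4$ and $8$ fix
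$B(2,2)=20$, $B(1,1)^2=4$ and $0$ of them, and each reflection fixes
$D(4,1)^2=4$. Hence there are $14$ classes up to rotation and $9$ up to
isometry.

For another example take $d=2k$, where
$\fix(g)=\binom{2N-2}{N-1}^k$. When $k=2$, these symmetric
$k$-triangulations are in bijection with the $2$-triangulations of a
half-cylinder with $N$ marked points \cite{STYZ}, so the formula counts
those as well.

The product \eqref{eq:F} is a polynomial with nonnegative integer
coefficients \cite{Pro}. Part (a) yields the conjecture mentioned in
the introduction.

\begin{theorem}\label{th:csp}
Let $k\ge1$ and $n\ge2k+2$. If $g$ is a rotation of order $d$ and
$\omega$ is a primitive $d$-th root of unity, then
$\fix(g)=F_{n,k}(\omega)$. In other words, $k$-triangulations under
rotation exhibit the cyclic sieving phenomenon with polynomial
$F_{n,k}(q)$.
\end{theorem}

The next three sections prove these two theorems.

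\section{The edges of a symmetric $k$-triangulation}\label{sec:edges}

A \emph{star} consists of the edges $\{z_i,z_{i+k}\}$, with indices
modulo $2k+1$, where $z_0,\dots,z_{2k}$ are distinct vertices in cyclic
order. We need the following results of Pilaud and Santos
\cite[Theorem 3.5, Corollaries 4.3 and 4.4, Lemma 5.1]{PS}.
\begin{itemize}
\item A $k$-triangulation $T$ contains exactly $h$ stars.
\item Any two of them have a unique \emph{common bisector}, that is, an
edge that passes through the interior of an angle of each star,
starting at its vertex. This gives a bijection between unordered pairs
of stars of $T$ and edges not in $T$.
\item For each nontrivial edge $e\in T$, exactly one other
$k$-triangulation contains $T\setminus\{e\}$.
\end{itemize}
The bijection in the second item commutes with every symmetry that
fixes $T$.

\subsection{Rotations}

The only nontrivial rotation that fixes an edge is the half-turn, and
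the edges that it fixes are the $n/2$ diameters.

\begin{lemma}\label{lem:rot}
Suppose that a rotation $g$ of order $d$ fixes a $k$-triangulation $T$.
Then $d$ divides $2k$ or $2k+1$. If $d$ is even, then $T$ contains
exactly $k$ diameters.
\end{lemma}

\begin{proof}
If a rotation fixes a star, then the group that it generates acts
freely on the vertices of the star, so its order divides $2k+1$.

If $\langle g\rangle$ acts freely on the stars of $T$, then $d$ divides
$h$, and hence $2k=n-h$. Otherwise some $g'\ne1$ in $\langle g\rangle$
fixes a star $S$. Then $g'$ has odd order, and it also fixes $gS$. If
$gS\ne S$, then $g'$ fixes the common bisector of $S$ and $gS$, which
is impossible. So $gS=S$, and $d$ divides $2k+1$.

If $d$ is even, the half-turn fixes $T$ but none of its stars. It
therefore fixes exactly $h/2$ pairs of stars, so $T$ misses exactly
$h/2$ diameters. It contains the other $n/2-h/2=k$.
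\end{proof}

\subsection{Reflections}

An edge fixed by a reflection either is perpendicular to the axis or is
the axis itself. Listing the perpendicular edges by length gives the
following numbers of fixed edges in the four cases of
Theorem~\ref{th:main}(b).
\[
\begin{array}{l|cccc}
&\text{(I)}&\text{(II)}&\text{(III)}&\text{(IV)}\\ \hline
\text{trivial}&k&k&k-1&k+1\\
\text{nontrivial}&(h-1)/2&h/2&h/2+1&h/2-1
\end{array}
\]

\begin{lemma}\label{lem:refl}
Suppose that a reflection $g$ fixes a $k$-triangulation $T$. Then we
are not in case {\rm(IV)}, and $T$ contains exactly $k$ edges fixed by
$g$. In case {\rm(III)}, exactly half of the $k$-triangulations fixed
by $g$ contain the axis.
\end{lemma}

\begin{proof}
Suppose that $g$ fixes $f$ stars of $T$, so that $f\equiv h\pmod2$. The
number of fixed edges missing from $T$ equals the number of fixed pairs
of stars, which is
\[
\frac{h-f}2+\binom f2=\frac h2+\frac{f(f-2)}2\ge\fl{h/2}.
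\]
All missing edges are nontrivial. By the table, case (IV) is
impossible, and in cases (I) and (II) all nontrivial fixed edges are
missing. In case (III), the integer $f(f-2)/2$ is even and at most $1$,
so it is $0$. Then $T$ contains exactly one nontrivial fixed edge $e$.

Still in case (III), let $T'=(T\setminus\{e\})\cup\{e'\}$ be the other
$k$-triangulation containing $T\setminus\{e\}$. By uniqueness $gT'=T'$,
so $e'$ is fixed. The set $T\cup\{e'\}$ contains a $(k+1)$-crossing,
which must use both $e$ and $e'$. Edges perpendicular to the axis do
not cross each other, so exactly one of $e,e'$ is the axis. Thus
$T\mapsto T'$ is an involution that exchanges the fixed
$k$-triangulations containing the axis with the remaining ones.
\end{proof}

\section{A generating function for symmetric faces}\label{sec:trace}

In this section we allow $n\ge2k+1$.

\subsection{The graded trace}

Let $\Omega$ be a symplectic form on $\mathbb C^{2k}$. Let $R$ be the
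ring of $\mathrm{Sp}(2k)$-invariant polynomials in $n$ vectors
$v_1,\dots,v_n\in\mathbb C^{2k}$. By the fundamental theorems of
invariant theory \cite{DP}, $R$ is generated by the functions
$x_{ab}=\Omega(v_a,v_b)$ with $a<b$, and the ideal of relations is
generated by the Pfaffians of the principal submatrices of size $2k+2$
of $(\Omega(v_a,v_b))$. We regard the generators as indexed by edges,
and we give them degree $1$.

Jonsson and Welker \cite{JW} proved that, for a suitable monomial
order, the initial ideal of this ideal is generated by the products
$x_{e_1}\cdots x_{e_{k+1}}$ over all $(k+1)$-crossings (see also
\cite{CS}). Consequently, \emph{the monomials whose support is a face
form a basis of $R$}.

A \emph{lift} of a symmetry $g$ is a substitution
$\gamma\colon v_a\mapsto\pm v_{g(a)}$. We also view it as an
$n\times n$ signed permutation matrix. It acts on $R$ and sends each
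$x_e$ to $\pm x_{g(e)}$. For an orbit $O$ of $\langle g\rangle$ on
edges, let $\sgn(O)$ be the product of these signs over $e\in O$.
Define
\[
H_\gamma(t)=\sum_{j\ge0}\operatorname{tr}(\gamma\mid R_j)\,t^j .
\]
For a weight $w$ on $[-\pi,\pi]$, we denote Gram determinants by
\[
G_w(f_1,\dots,f_m)=\det\left(\frac1{2\pi}\int_{-\pi}^{\pi}
f_p\,\overline{f_q}\,w\,d\theta\right)_{p,q=1}^m .
\]
Empty determinants are $1$.

\begin{prop}\label{prop:trace}
Let $0<s<1$ and $t=s^2$. Let
$\varphi(\theta)=|\det(1-s\ex^{\im\theta}\gamma)|^{-2}
=\sum_{j\in\mathbb Z}c_j\ex^{\im j\theta}$. Then
\begin{align}
H_\gamma(t)&=\sum_{F}\ \prod_{O\subseteq F}
\frac{\sgn(O)\,t^{|O|}}{1-\sgn(O)\,t^{|O|}},\label{eq:faces}\\
H_\gamma(t)&=G_\varphi(\sqrt2\sin\theta,\dots,\sqrt2\sin k\theta)
=\det(c_{p-q}-c_{p+q})_{p,q=1}^k,\label{eq:det}
\end{align}
where $F$ ranges over the faces fixed by $g$, and $O$ over the orbits
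in $F$.
\end{prop}

\begin{proof}
The map $\gamma$ permutes the monomial basis up to sign. A monomial
contributes to the trace exactly when its exponent has a constant value
$\alpha_O$ on each orbit $O$, and then it contributes
$\prod_O\sgn(O)^{\alpha_O}$. Grouping monomials by support gives
\eqref{eq:faces}.

By the Molien--Weyl formula, $H_\gamma(s^2)$ is the average of
$\det(1-s\,\gamma\otimes u)^{-1}$ over $u$ in the compact symplectic
group. If $u$ has eigenvalues
$\ex^{\pm\im\theta_1},\dots,\ex^{\pm\im\theta_k}$, the integrand is
$\prod_j\varphi(\theta_j)$. Weyl's integration formula gives
\[
H_\gamma(s^2)=\frac1{k!}\int_{[-\pi,\pi]^k}
\det\big(\sqrt2\sin p\theta_j\big)_{p,j}^{\,2}\
\prod_{j=1}^k\varphi(\theta_j)\frac{d\theta_j}{2\pi}.
\]
Expanding the two determinants yields \eqref{eq:det}.
\end{proof}

Determinantal formulas such as \eqref{eq:det} are classical; see
\cite{BR}.

\subsection{Three determinants}

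For an integer $N\ge1$ and $0<\sigma<1$, put $\eps=1-\sigma$ and
\[
w_N(\theta)=|1-\sigma\ex^{\im\theta}|^{-2N}
=\big(\eps^2+4\sigma\sin^2(\theta/2)\big)^{-N}
=\sum_{j\in\mathbb Z}a_j\ex^{\im j\theta}.
\]
We will meet the following $m\times m$ determinants, with indices
$1\le p,q\le m$:
\begin{gather*}
U_{N,m}(\sigma)=\det(a_{p-q}),\qquad
S_{N,m}(\sigma)=\det(a_{p-q}-a_{p+q}),\\
E_{N,m}(\sigma)=\det(a_{p-q}+a_{p+q-1}).
\end{gather*}
All limits are taken as $\sigma\to1^-$. For $0\le j\le2N-2$, let
\[
I_j=\frac1{2\pi}\int_{\mathbb R}\frac{y^j\,dy}{(1+y^2)^{N}}.
\]
A matrix $(I_{a+b})$, where $a$ and $b$ range over a subset of
$\{0,\dots,N-1\}$, is a Gram matrix of distinct monomials. Hence it is
positive definite.

\begin{lemma}\label{lem:scale}
Let $0\le j\le2N-2$. Let $f_\sigma$ be measurable functions on
$[-\pi,\pi]$ with $|f_\sigma(\theta)|\le C|\theta|^j$, and suppose that
$f_\sigma(\theta)/\theta^j\to\alpha$ as $(\sigma,\theta)\to(1,0)$. Then
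\[
\frac{\eps^{2N-1-j}}{2\pi}\int_{-\pi}^{\pi}f_\sigma\,w_N\,d\theta
\longrightarrow\alpha I_j .
\]
\end{lemma}

\begin{proof}
For $\sigma\ge1/2$ we have $w_N(\theta)\le5^N(\eps^2+\theta^2)^{-N}$.
Substitute $\theta=\eps y$ and apply dominated convergence.
\end{proof}

\begin{lemma}\label{lem:three}
For $N\ge2j+1$ and $N\ge m+1$, respectively,
\begin{align}
S_{N,j}(\sigma)&\sim D(N,j)\,(1-\sigma^2)^{-j(2N-2j-1)},\label{eq:S}\\
U_{N,m}(\sigma)&\sim B(N-m,m)\,(1-\sigma^2)^{-m(2N-m)}.\label{eq:U}
\end{align}
Moreover, for $N\ge m+1$,
\begin{equation}\label{eq:SE}
S_{N,\fl{m/2}}(\sigma)\,E_{N,\ce{m/2}}(\sigma)\sim2^m\,U_{N,m}(\sigma).
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{eq:S} is trivial for $j=0$. For $j\ge1$, apply
Proposition~\ref{prop:trace} with $(N,j)$ in place of $(n,k)$ and with
$\gamma=1$. It shows that $S_{N,j}(\sigma)$ is the sum of
$(\sigma^2/(1-\sigma^2))^{|F|}$ over all faces $F$. Now \eqref{eq:S}
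follows from Theorem~\ref{th:Jon}.

Weyl's integration formula for the unitary group shows that
$U_{N,m}(\sigma)$ is the average of $|\det(1-\sigma u)|^{-2N}$ over
$u\in\mathrm U(m)$. This is the Hilbert series of the
$\mathrm{GL}_m$-invariants of $N$ vectors and $N$ covectors. By
\cite{DP}, it is therefore the Hilbert series, in the variable
$\sigma^2$, of the variety of $N\times N$ matrices of rank at most $m$.
This variety has dimension $m(2N-m)$, and by Giambelli's formula
\cite{HT} its degree is
\[
\prod_{i=0}^{N-m-1}\frac{i!\,(N+i)!}{(m+i)!\,(N-m+i)!}=B(N-m,m).
\]
This proves \eqref{eq:U}.

For \eqref{eq:SE}, let $f_0,\dots,f_{m-1}$ be continuous functions with
$f_a(\theta)/\theta^a\to\alpha_a\ne0$ as $\theta\to0$.
Lemma~\ref{lem:scale}, applied to each entry, gives
\begin{equation}\label{eq:gram}
G_{w_N}(f_0,\dots,f_{m-1})\sim
\eps^{-m(2N-m)}\det(I_{a+b})_{a,b=0}^{m-1}\ \prod_a|\alpha_a|^2 .
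\end{equation}
Now $U_{N,m}$ is the Gram determinant of the functions
$\ex^{\im a\theta}$ with $0\le a<m$. It is therefore also that of the
functions $(\ex^{\im\theta}-1)^a$, for which $|\alpha_a|=1$.

The left side of \eqref{eq:SE} is the Gram determinant of the odd
functions $\sqrt2\sin p\theta$ with $1\le p\le\fl{m/2}$, together with
the even functions $\sqrt2\cos((p-\frac12)\theta)$ with
$1\le p\le\ce{m/2}$. Put $y=2\sin(\theta/2)$. Both
\[
\frac{\sin p\theta}{y\cos(\theta/2)}\qquad\text{and}\qquad
\frac{\cos((p-\frac12)\theta)}{\cos(\theta/2)}
\]
are monic polynomials of degree $p-1$ in $2\cos\theta=2-y^2$. So the
left side of \eqref{eq:SE} is also the Gram determinant of the
functions $\sqrt2\cos(\theta/2)\,y^a$ with $0\le a<m$, for which
$\alpha_a=\sqrt2$. Now \eqref{eq:SE} follows from \eqref{eq:gram}.
\end{proof}

\section{Why do the formulas hold?}\label{sec:why}

We prove Theorem~\ref{th:main} by comparing \eqref{eq:faces} and
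\eqref{eq:det} as $t\to1^-$.

\subsection{Proof of Theorem~\ref{th:main}(a)}

By Lemma~\ref{lem:rot} we may assume that $dm$ is $2k$ or $2k+1$. In
particular $N\ge m+1$. All rotations of order $d$ generate the same
group, so we may also assume that $g$ is the rotation by $N$ steps.

Let $\rho$ be the substitution that sends $v_a$ to $v_{a+1}$ for $a<n$,
and $v_n$ to $-v_1$. It sends $x_{an}$ to
$\Omega(v_{a+1},-v_1)=x_{1,a+1}$, so it permutes the generators of $R$
without signs. We take the lift $\gamma=\rho^N$, for which every
$\sgn(O)$ is $1$.

Consider first the sum \eqref{eq:faces}. The term of a face $F$ has a
pole at $t=1$ whose order is the number of orbits in $F$. If $d$ is
odd, all orbits have size $d$, so
\begin{equation}\label{eq:odd}
(1-t^d)^{K/d}H_\gamma(t)\longrightarrow\fix(g).
\end{equation}
If $d$ is even, orbits of diameters have size $d/2$ and all other
orbits have size $d$. A fixed face $F$ with $\delta$ diameters thus has
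$(|F|+\delta)/d$ orbits. Diameters cross each other, so $\delta\le k$.
Hence there are at most $(K+k)/d$ orbits, and by Lemma~\ref{lem:rot}
equality holds exactly when $F$ is a $k$-triangulation. In that case
there are $2k/d=m$ orbits of diameters. Each contributes a factor
$t^{d/2}/(1-t^{d/2})\sim2/(1-t^d)$, so
\begin{equation}\label{eq:even}
(1-t^d)^{(K+k)/d}H_\gamma(t)\longrightarrow2^m\fix(g).
\end{equation}

Next we factor the determinant \eqref{eq:det}. This factorization is a
form of Rains's theorem on powers of random symplectic matrices
\cite{Rai}, and we derive it directly. The matrix $\gamma$ has $N$
cycles of length $d$, each with exactly one minus sign, so
$\det(1-z\gamma)=(1+z^d)^N$. With $\sigma=s^d$ we get
$\varphi(\theta)=w_N(d\theta+\pi)$. Therefore $c_{dj}=(-1)^ja_j$, and
$c_j=0$ if $d\nmid j$. The matrix $(c_{p-q}-c_{p+q})$ splits into
blocks, one for each integer $0\le r\le d/2$, formed by the indices
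$p\equiv\pm r\pmod d$.

\begin{itemize}
\item Let $0<r<d/2$. For each index $p$ in the block, let $\hat p$ be
whichever of $\pm p$ is congruent to $r$. Since $2r\not\equiv0$, the
$(p,q)$ entry is $\sgn(\hat p)\sgn(\hat q)\,c_{\hat p-\hat q}$. The
numbers $\hat p$ are the integers in $[-k,k]$ congruent to $r$. There
are $m$ of them. Indeed, the interval contains $dm$ or $dm+1$ integers,
and in the second case the extra residue is that of $k$, which is $0$
or $d/2$. After changing the signs of some rows and the same columns,
the determinant of the block is $U_{N,m}(\sigma)$.
\item For $r=0$, the indices are $dp$ with
$1\le p\le\fl{k/d}=\fl{m/2}$. The entries are
$(-1)^{p+q}(a_{p-q}-a_{p+q})$, and the determinant is
$S_{N,\fl{m/2}}(\sigma)$.
\item For $d$ even and $r=d/2$, the indices are $d(p-\frac12)$ with
$1\le p\le\ce{m/2}$. The entries are $(-1)^{p+q}(a_{p-q}+a_{p+q-1})$,
and the determinant is $E_{N,\ce{m/2}}(\sigma)$.
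\end{itemize}

Note that $1-\sigma^2=1-t^d$. For $d$ even, Lemma~\ref{lem:three} gives
\[
H_\gamma(t)=U_{N,m}^{d/2-1}\,S_{N,\fl{m/2}}\,E_{N,\ce{m/2}}
\sim2^mB(N-m,m)^{d/2}\,(1-t^d)^{-k(2N-m)}.
\]
Since $k(2N-m)=(K+k)/d$, the result follows from \eqref{eq:even}.

For $d$ odd, put $j=\fl{m/2}$. Then
\[
H_\gamma(t)=U_{N,m}^{(d-1)/2}\,S_{N,j}
\sim B(N-m,m)^{(d-1)/2}\,D(N,j)\,(1-t^d)^{-\kappa},
\]
where $\kappa=\frac{d-1}2m(2N-m)+j(2N-2j-1)$. If $dm=2k$, then $m=2j$
and $\kappa=j(d(2N-m)-1)=K/d$. If $dm=2k+1$, then $m=2j+1$ and
$\kappa=k(2N-m)=K/d$. The result follows from \eqref{eq:odd}. \qed

\subsection{Proof of Theorem~\ref{th:main}(b)}

Case (IV) is part of Lemma~\ref{lem:refl}. In the other cases, let
$\gamma$ send $v_a$ to $v_{g(a)}$, with one exception: in case (II), if
the axis contains two vertices, we change the sign at one of them. Then
$\gamma^2=1$. The multiplicities $n_\pm$ of the eigenvalues $\pm1$
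satisfy $n_+-n_-=1,0,2$ in cases (I), (II), (III), respectively. Put
\[
j=\ce{k/2},\qquad j'=\fl{k/2},\qquad P=(K-k)/2=k(n-k-1).
\]
Let $\iota=1$ in case (III), and $\iota=0$ otherwise. There are
$k-\iota$ trivial fixed edges. Let $X=2^{-\iota}\fix(g)$. We must show
that $X=D(n_+,j)D(n_-,j')$.

We start with \eqref{eq:faces}. Orbits of size two have sign $+1$.
Every fixed edge has sign $-1$, except for the axis in case (III). An
edge of sign $-1$ contributes the factor $-t/(1+t)$, which has no pole
at $t=1$.

Let $F$ be a fixed face with $P'$ orbits of size two, and let $F^+$ be
the face obtained by adding all trivial fixed edges. From
$2P'+k-\iota\le|F^+|\le K$ we get $P'\le P$. So the term of $F$ has a
pole of order at most $P+\iota$. Equality forces $F^+$ to be a
$k$-triangulation, containing the axis in case (III). By
Lemma~\ref{lem:refl} there are $X$ such $k$-triangulations, and each
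has exactly $P$ orbits of size two. Summing over the faces $F$ with a
given $F^+$, the trivial fixed edges contribute $(1+t)^{-(k-\iota)}$.
Hence
\begin{equation}\label{eq:reflfaces}
(1-t)^{P+\iota}H_\gamma(t)\longrightarrow2^{-(P+k-\iota)}X.
\end{equation}

We turn to \eqref{eq:det}. With $\sigma=s$, the weight is
$\varphi(\theta)=w_{n_+}(\theta)\,w_{n_-}(\pi-\theta)$, which
concentrates at $0$ and at $\pi$. Put $x=2\cos\theta$ and
\begin{align*}
f_a&=\sqrt2\sin\theta\,(2-x)^a(2+x)^{j'}\quad(0\le a<j),\\
\tilde f_b&=\sqrt2\sin\theta\,(2+x)^b(2-x)^{j}\quad(0\le b<j').
\end{align*}
Recall that $\sin p\theta/\sin\theta$ is monic of degree $p-1$ in $x$.
So the matrix expressing these $k$ functions in terms of the
$\sqrt2\sin p\theta$ has, up to sign, the same determinant as the
Sylvester matrix of $(2-x)^j$ and $(2+x)^{j'}$. This determinant is
$\pm4^{jj'}$, so
\[
H_\gamma(t)=4^{-2jj'}\,
G_\varphi(f_0,\dots,f_{j-1},\tilde f_0,\dots,\tilde f_{j'-1}).
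\]

In all three cases, the integers $n_+-2j$ and $n_--2j'$ are positive
and differ by at most $1$. Rescale $f_a$ by $\eps^{n_+-2a-3/2}$ and
$\tilde f_b$ by $\eps^{n_--2b-3/2}$. Split each integral over the two
arcs $|\theta|\le\pi/2$ and $|\theta-\pi|\le\pi/2$.

On the first arc, Lemma~\ref{lem:scale} with $N=n_+$ shows that the
rescaled inner product of $f_a$ and $f_{a'}$ tends to
$4^{2j'-n_-}\cdot2I_{2a+2a'+2}$. The same lemma gives the limit
$2I_{2a+2a'+2}$ for the rescaled Gram matrix of the functions
$\sqrt2\sin\theta\,(2-x)^a$ with respect to $w_{n_+}$. Before
rescaling, that matrix has determinant $S_{n_+,j}(s)$.

On the second arc, $|f_a|\le C|\theta-\pi|^{2j'+1}$. The squared norm
of $f_a$ there is thus $O(1+\eps^{3-2(n_--2j')})$. This follows from
Lemma~\ref{lem:scale} if $2j'+1<n_-$, and otherwise the integrand is
bounded. The rescaling multiplies the squared norm by at most
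$\eps^{2(n_+-2j)+1}$, so the product tends to $0$.

The same statements hold for the $\tilde f_b$, with the roles of the
two arcs exchanged. By the Cauchy--Schwarz inequality on each arc, the
rescaled inner products of $f_a$ with $\tilde f_b$ tend to $0$. The
rescaled Gram matrix therefore tends to a nonsingular block diagonal
matrix, and
\[
H_\gamma(t)\sim4^{-2jj'}\cdot4^{j(2j'-n_-)}S_{n_+,j}(s)\cdot
4^{j'(2j-n_+)}S_{n_-,j'}(s).
\]
Using $\iota=(j-j')(n_+-n_--1)$, one finds
\begin{align*}
j(2n_+-2j-1)+j'(2n_--2j'-1)&=P+\iota,\\
2(jn_-+j'n_+-2jj')&=P+k-\iota.
\end{align*}
So \eqref{eq:S} gives
\[
(1-t)^{P+\iota}H_\gamma(t)\longrightarrow
2^{-(P+k-\iota)}D(n_+,j)D(n_-,j').
\]
Comparing with \eqref{eq:reflfaces} completes the proof. \qed

\subsection{Proof of Theorem~\ref{th:csp}}

It remains to evaluate \eqref{eq:F} at $\omega$. For $0\le v\le2h$, the
number of pairs $1\le i\le j<h$ with $i+j=v$ is
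$\mu_h(v)=\fl{\min(v,2h-v)/2}$. Thus
\[
F_{n,k}(q)=\prod_v\left(\frac{1-q^{v+2k}}{1-q^v}\right)^{\mu_h(v)}.
\]
If $d$ divides $a$ and $b$, then $(1-q^a)/(1-q^b)$ tends to $a/b$ as
$q\to\omega$. Let $r$ be the remainder of $h$ modulo $d$. Since $d\mid
n$, we have $2k\equiv-r\pmod d$. In the first two cases below, put
$\ell=N-m$ and $\lambda_u=\min(u,2\ell-u)$, so that
\[
B(\ell,m)=\prod_{u=1}^{2\ell-1}\left(\frac{u+m}u\right)^{\lambda_u}.
\]

Suppose that $r=0$, that is, $d\mid2k$. Then $h=d\ell$, and the factors
with $d\nmid v$ tend to $1$. Hence
\[
F_{n,k}(\omega)=\prod_{u=1}^{2\ell-1}
\left(\frac{u+m}u\right)^{\fl{d\lambda_u/2}}.
\]
For $d$ even, this is $B(\ell,m)^{d/2}$. For $d$ odd, $m$ is even and
$\fl{d\lambda_u/2}=\frac{d-1}2\lambda_u+\mu_\ell(u)$, so the product is
$B(\ell,m)^{(d-1)/2}D(N,m/2)$.

Suppose that $r=1$, that is, $d\mid2k+1$ and $d\ge3$. Then $h=d\ell+1$.
The polynomial
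\[
\sum_v\mu_h(v)z^v=\frac{z^2(1-z^h)(1-z^{h-1})}{(1-z)(1-z^2)}
\]
vanishes at all $d$-th roots of unity other than $1$. So the exponents
$v$, counted with multiplicity, are equidistributed modulo $d$, and so
are the exponents $v+2k$. The factors that do not vanish at $\omega$
cancel, leaving
\[
F_{n,k}(\omega)=\prod_{u=1}^{2\ell}
\frac{(u+m)^{\mu_h(du+1)}}{u^{\mu_h(du)}}.
\]
For $1\le u\le2\ell$ we have
\[
\mu_h(du+1)=\tfrac{d-1}2\lambda_u+\mu_{\ell+1}(u+1),\qquad
\mu_h(du)=\tfrac{d-1}2\lambda_u+\mu_{\ell+1}(u).
\]
So the product is $B(\ell,m)^{(d-1)/2}D(N,(m-1)/2)$.

Finally, suppose that $r\ge2$. Let $\nu_h(c)$ be the number of pairs
$0\le a<b<h$ with $a+b+1\equiv c\pmod d$. Taking $(i,j)=(a+1,b)$, we
see that $F_{n,k}$ vanishes at $\omega$ to order $\nu_h(r)-\nu_h(0)$.
Now
\[
2\nu_h(c)=\#\{0\le a,b<h: a+b+1\equiv c\}-\#\{0\le a<h:2a+1\equiv c\}.
\]
If $d$ is even, then $n$, $h$ and $r$ are even. It follows that, for
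either parity of $d$, replacing $h$ by $r$ changes each of these two
counts by the same amount for $c=r$ as for $c=0$. The order of
vanishing is therefore
\[
\nu_r(r)-\nu_r(0)=\fl{r/2}-\max\big(0,\fl{(2r-d)/2}\big).
\]
This is positive, because $d\ge r+1$, and $d\ge r+2$ when $r$ is odd.
Hence $F_{n,k}(\omega)=0$.

In all three cases the value agrees with Theorem~\ref{th:main}(a). \qed

\section{Generalization to other Coxeter types}\label{sec:Cox}

Let $W$ be a finite irreducible Coxeter group with degrees $d_i$,
Coxeter number $h$ and longest element $w_0$. Fix a word $c$ for a
Coxeter element, and let $w_0(c)$ be the leftmost subword of $ccc\cdots$
that is a reduced word for $w_0$. The facets of the \emph{multi-cluster
complex} of \cite{CLS} are the complements of the subwords of
$c^kw_0(c)$ that are reduced words for $w_0$.

Let $\Theta$ move each letter to the next occurrence of the same
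generator, and move the last occurrence of a generator $s$ to the first
occurrence of $w_0sw_0$. It permutes the facets, and its order divides
$n=2k+h$. In type $A$ this is the rotation of $k$-triangulations of the
$n$-gon, and in type $B$ it is the rotation of the centrally symmetric
ones \cite[Section 8]{CLS}.

The sieving polynomial proposed in \cite[Section 9]{CLS} is
\[
\Cat^{(k)}(W;q)=\prod_{j=0}^{k-1}\prod_i
\frac{1-q^{d_i+h+2j}}{1-q^{d_i+2j}}.
\]
It cannot work for every $W$, since its value at $q=1$ need not be an
integer. We show that it works in all the so-called coincidental types.
The case $k=1$ is known from \cite{RSW,EF}, and the dihedral case is
close to the results of \cite{EFP} on cyclic polytopes.

\begin{theorem}\label{th:cox}
Let $W$ be of type $A_r$, $B_r$, $I_2(h)$ or $H_3$, let $k\ge1$, and
let $\zeta$ be a primitive $(2k+h)$-th root of unity. For every $j$,
the number of facets fixed by $\Theta^j$ is $\Cat^{(k)}(W;\zeta^j)$.
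\end{theorem}

\begin{proof}
In type $A$ the quotient $F_{h+2k,k}/F_{h+2k-2,k-1}$ telescopes to the
factor with $j=k-1$ in $\Cat^{(k)}(W;q)$. So the product is
$F_{n,k}(q)$, and the statement is Theorem~\ref{th:csp}. For the other
types, put $Q=q^2$, and let $d$ be the order of $\zeta^{2j}$.

\smallskip
\emph{Type $B_r$.} Here $n=2(r+k)$ and $d\mid r+k$. The rotation by $j$
steps and the half-turn generate a group of order $2d$. By
Theorem~\ref{th:main}(a), the number of fixed facets is $B(r/d,k/d)^d$
if $d\mid k$, and $0$ otherwise. The product is MacMahon's polynomial
\[
\prod_{a,b=1}^r\frac{1-Q^{a+b-1+k}}{1-Q^{a+b-1}}.
\]
If $d\mid k$, there are $d\min(u,2r/d-u)$ pairs with $a+b-1=du$, so its
value is $B(r/d,k/d)^d$. Otherwise, let $r'>0$ be the remainder of $r$
modulo $d$. Discarding complete residue systems for $a$ and $b$, we see
that the product vanishes to order $r'-\max(0,2r'-d)>0$.

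\smallskip
\emph{Type $I_2(h)$.} The word is alternating of length $n$, and
$\Theta$ adds $2$ to each position modulo $n$. Complements of facets
are the $h$-subsets of $\mathbb Z/n$ whose cyclic gaps are all odd.
Those fixed by $\Theta^j$ correspond to $(h/d)$-subsets of
$\mathbb Z/(n/d)$ with odd gaps. They exist only if $d\mid k$, in which
case $d\mid h$ and there are $\frac nh\binom{h/d+k/d-1}{k/d}$ of them.
The product is
\[
\frac{1-q^n}{1-q^h}\begin{bmatrix}h+k-1\\k\end{bmatrix}_Q
=\begin{bmatrix}h+k\\k\end{bmatrix}_Q
+q^h\begin{bmatrix}h+k-1\\k-1\end{bmatrix}_Q .
\]
At $q=\zeta^j$, we have $q^h=1$ if and only if $d\mid k$. So the left
side vanishes if $d\nmid k$. If $d\mid k$, it takes the required value
by the $q$-Lucas theorem.

\smallskip
\emph{Type $H_3$.} The word is $c^N$ with $N=k+5$, and $\Theta$ shifts
it cyclically by one copy of $c$. Write $N=dM$. The facets fixed by
$\Theta^j$ correspond to the subwords $y$ of $c^M$ such that $y^d$ is a
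reduced word for $w_0$. Let $P_d(M)$ be their number. Since $w_0$ has
length $15$ and involves all three generators, $P_d=0$ unless
$d\in\{1,3,5\}$.

For these $d$ we work in the nil-Coxeter algebra, whose generators
$u_1,u_2,u_3$ satisfy $u_i^2=0$ and the braid relations. Let $L$ be the
linear functional whose value on the product along a word $y$ is $1$ if
$y^d$ is a reduced word for $w_0$, and $0$ otherwise. Then
\[
P_d(M)=L(C^M)=L(\exp(M\log C)),\qquad C=(1+u_1)(1+u_2)(1+u_3).
\]
So $P_d$ is a polynomial of degree at most $15/d$.

Since $w_0$ is a central involution, its set of reduced words is closed
under reversal and under cyclic shifts. Reversal, together with
$C^{-1}=(1-u_3)(1-u_2)(1-u_1)$, shows that $P_d$ is odd. Cyclic shifts
show that $L$ vanishes on commutators. By the
Baker--Campbell--Hausdorff formula, $\log C$ is $u_1+u_2+u_3$ plus a
linear combination of commutators, so $L(\log C)=0$. Hence $M^3$
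divides $P_d$. Also $P_d(M)=0$ for integers $0<M<5/d$, because $c^M$ is
then too short, and $P_d(5/d)=1$ for $d=1,5$.

It follows that $P_5=M^3$, and that $P_3$ is a constant multiple of
$M^3(M^2-1)$. The case $k=1$ is the cluster complex, which has
$P_1(6)=32$ facets \cite{EF}. Thus $P_3(2)\equiv32\pmod3$. Moreover
$P_3(2)\le6$, and $P_3(2)$ is even, since exchanging the two copies of
$c$ fixes no subword of length $5$. So $P_3(2)=2$ and
$P_3=M^3(M^2-1)/12$.

Finally, $P_1$ is $M^3\prod_{i=1}^4(M^2-i^2)$ times a polynomial of
degree at most $2$ in $M^2$. It is therefore determined by its values
at $5$ and $6$ and its coefficient of $M^{15}$. This coefficient is
$286/15!$, because $w_0$ has $286$ reduced words \cite{Sta}. Let $A$ be
the multiset $\{1,2,3,3,4,4,5,5,5,6,6,7,7,8,9\}$. The polynomial
$\prod_{a\in A}(M-5+a)/a$ has the same form and the same three data, so
it equals $P_1$.

On the other hand, the degrees of $H_3$ are $2,6,10$, so
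\[
\Cat^{(k)}(H_3;q)=\prod_{a\in A}\frac{1-Q^{N-5+a}}{1-Q^a}.
\]
For $d=1$ the value is $P_1(N)$. The multiset $A$ is equidistributed
modulo $3$ and modulo $5$. So the values for $d=3$ and $d=5$ are
\[
\frac{(N-3)N^3(N+3)}{3\cdot3\cdot6\cdot6\cdot9}=P_3(M)
\qquad\text{and}\qquad\frac{N^3}{5^3}=P_5(M).
\]
For $d=2$, $d=4$ and $d\ge6$, the numerator has $9$, $5$ and at least
$3$ vanishing factors, while the denominator has $6$, $3$ and at most
$2$. So the value is $0$, as required.
\end{proof}

\end{document}
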